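\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmAn}{Theorem A$''$}
\newtheorem*{thmBn}{Theorem B$''$}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hess}{hess}
\newcommand{\g}[2]{\langle #1,#2\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[The general weak maximum principle]
{A direct proof of the general form of the weak maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the weak and Omori--Yau maximum
principles of Albanese, Al\'{\i}as and Rigoli. For linear operators the
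classical penalization argument is enough. We show that it extends to the
general case of weak solutions and non-linear operators with drift. One
integration by parts and one explicit function replace the comparison
principle, the strong maximum principle and Ekeland's principle.
\end{abstract}

\maketitle

\section{Introduction}

A function $u\in\cC^2(M)$ with $u^*=\sup_Mu<+\infty$ on a Riemannian
manifold $M$ need not have a maximum point. The Omori--Yau principle
\cite{Om,Ya,CY} supplies a substitute when $M$ is complete and its Ricci
curvature has a lower bound: there are points $x_k$, $k\in\mathbb N$, with
\[
\text{a) } u(x_k)>u^*-\frac1k,\qquad
\text{b) } \Delta u(x_k)<\frac1k,\qquad
\text{c) } |\nabla u(x_k)|<\frac1k .
\]

Asking only for a) and b) gives the weak maximum principle of Pigola, Rigoli
and Setti, who showed that it characterizes stochastic completeness
\cite{PRS1}. Both principles can be derived, without curvature assumptions,
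from an exhaustion function of the kind used by Khas'minski\u{\i} \cite{Ka};
see \cite{PRS2,MV} and the monograph \cite{AMR}. Albanese, Al\'{\i}as and
Rigoli \cite{AAR} established criteria of this type for a wide class of linear
and non-linear operators. This note gives direct proofs of their criteria. We
keep the names that the theorems have in the arXiv version of \cite{AAR}.

Throughout, $(M,\g{\,}{\,})$ is connected, without boundary, and possibly
incomplete. We fix a continuous vector field $X$, a continuous function
$q\geq0$, and a symmetric positive semi-definite $2$-tensor field $T$ of class
$\cC^1$, which we regard as an endomorphism of $TM$. The linear operators in
question are
\begin{equation}\label{L}
Lu=\dv(T\nabla u)-\g{X}{\nabla u}
=\tr(T\circ\hess u)+(\dv T)(\nabla u)-\g{X}{\nabla u}.
\end{equation}

\begin{thmA}
Suppose that there are $\gamma\in\cC^2(M)$ and $B>0$ with
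\begin{equation}\label{Gam}\tag{$\Gamma$}
\begin{cases}
\text{\rm i)}\ \ \gamma(x)\to+\infty & \text{as } x\to\infty,\\
\text{\rm ii)}\ \ qL\gamma\leq B & \text{off a compact set.}
\end{cases}
\end{equation}
Then every $u\in\cC^2(M)$ with $u^*<+\infty$ admits points $x_k$,
$k\in\mathbb N$, such that
\[
\text{\rm a) } u(x_k)>u^*-\frac1k,\qquad
\text{\rm b) } q(x_k)Lu(x_k)<\frac1k .
\]
\end{thmA}

\begin{thmB}
If moreover $|\nabla\gamma|\leq A$ off a compact set, for some constant $A>0$,
then the points in Theorem A can be chosen so that also
\[
\text{\rm c) } |\nabla u(x_k)|<\frac1k .
\]
\end{thmB}

In \cite{AAR} it is also assumed that $q>0$ off a compact set. This is not
needed.

The original proofs argue by contradiction, placing a barrier with the help of
three level sets of $\gamma$. For Theorem B they also establish completeness
and invoke Ekeland's principle. In Section \ref{linear} we obtain both theorems
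in one paragraph by maximizing $u-\ep\gamma$. That device is not ours. It is
used by Lima and Pessoa \cite{LP}, following \cite{PRS2}, and by Fontenele and
Barreto \cite{FB} for the Laplacian and the Hessian. Bessa and Pessoa \cite{BP}
use it for trace operators with bounded drift; see also
\cite[Lemma 2.1]{ABS}. These results include a gradient bound on $\gamma$ among
their hypotheses. For $\cC^2$ functions and linear operators we claim only that
the same argument, stripped down, gives Theorems A and B in full.

The new simplification concerns the general form of the principle, Theorems
A$''$ and B$''$ in Section \ref{nonlinear}. These cover, among others, the
$p$-Laplacian and the mean curvature operator, with drift, acting on $\cC^1$
functions. Here one cannot evaluate $Lu$ at a maximum point, and the proofs in
\cite{AAR} rest on two theorems of Pucci, Rigoli and Serrin, a comparison
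principle and a strong maximum principle \cite[Theorems 5.3 and 5.6]{PuRS}.
Theorem B$''$ again calls for completeness and Ekeland's principle. Comparison
with a Khas'minski\u{\i} function is also the method for the related results in
\cite{MV} and \cite[Section 6]{BMPR}.

We use none of these tools. Instead we prove a weak form of the second
derivative test, Lemma \ref{test}, by testing the two differential inequalities
near the set of maximum points. The gradients agree on that set, so the drift
is negligible and only monotonicity of the operator is required. The resulting
proof treats both theorems at once, and it needs neither strict ellipticity nor
the growth condition imposed on the operator in \cite{AAR}. We are not aware of
an earlier proof of these theorems along such lines.

\section{Proof of Theorems A and B and related results}\label{linear}

\begin{proof}[Proof of Theorems A and B]
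Adding a constant, we may assume $\gamma\geq0$. Continuous functions are
bounded on compact sets, so after enlarging the constants the bound on
$qL\gamma$, and in Theorem B the bound on $|\nabla\gamma|$, hold on all of $M$.
Given $\mu<u^*$, pick $y$ with $u(y)>\mu$, and let $\ep>0$ be so small that
$u(y)-\ep\gamma(y)>\mu$. The function $u-\ep\gamma$ tends to $-\infty$, so it
has a maximum point $x$. At $x$ its gradient is zero and its Hessian is negative
semi-definite. Since $T\geq0$, \eqref{L} gives $L(u-\ep\gamma)(x)\leq0$. Hence
\begin{gather*}
u(x)\geq u(x)-\ep\gamma(x)\geq u(y)-\ep\gamma(y)>\mu,\\
q(x)Lu(x)\leq\ep B,\qquad |\nabla u(x)|=\ep|\nabla\gamma(x)|.
\end{gather*}
Take $\mu=u^*-1/k$ and $\ep$ small, and put $x_k=x$.
\end{proof}

\begin{rmk}
Boundedness of $u$ served to ensure that $u-\ep\gamma\to-\infty$, which also
holds when $u=o(\gamma)$ at infinity. In that case the same proof gives
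$\inf_{\{u>\mu\}}qLu\leq0$ for every $\mu<u^*\leq+\infty$. This is Theorem
\^A of \cite{AAR}.
\end{rmk}

\begin{rmk}
Theorems A$'$ and B$'$ of \cite{AAR} are variants for the bilinear form
\[
Hu(v,v)=\g{T\hess u(v)}{v}+\big(\dv T(v)-\g{X}{v}\big)\,du(v).
\]
They assume $qH\gamma(v,v)\leq B|v|^2$ in place of \eqref{Gam} ii), and assert
$qHu(v,v)<|v|^2/k$ at $x_k$, for all $v\neq0$, in place of b). If $T$ is a
non-negative function times the identity, the proof above applies unchanged.

For general $T$ these variants are false. On $\mathbb R^2$, with coordinates
$(s,t)$, take $q=1$, $X=0$, $T=ds\otimes ds$ and $\gamma=\sqrt{1+s^2+t^2}$. The
hypotheses hold with $A=B=1$. But for $u=-(s+t)^2/2$ and $v=(1,-2)$ we have
$Hu(v,v)=1=|v|^2/5$ at every point.
\end{rmk}

\section{The non-linear case}\label{nonlinear}

Given a function $\varphi$, put $\cA(\xi)=\varphi(|\xi|)\,T\xi/|\xi|$ for
$\xi\in TM$, $\xi\neq0$, and $\cA(0)=0$. We now consider
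\[
Lu=\dv\cA(\nabla u)-\g{X}{\nabla u}
\]
under the following assumptions.
\begin{itemize}
\item[(H1)] $\varphi:[0,+\infty)\to[0,+\infty)$ is continuous and strictly
increasing, and $\varphi(0)=0$.
\item[(H2)] $\g{\cA(\xi)-\cA(\zeta)}{\xi-\zeta}\geq0$ for all $x\in M$ and
$\xi,\zeta\in T_xM$.
\item[(Q)] $1/q\in L^1_{loc}(M)$.
\end{itemize}

Every operator in \cite[Section 6]{AAR} satisfies (H1) and (H2). Indeed, there
$\varphi$ is $\cC^1$ on $(0,+\infty)$ with $\varphi'>0$ and $\varphi(0^+)=0$,
which gives (H1). Condition (T2) of that paper says that
$\g{d_\xi\cA(\zeta)}{\zeta}>0$ for non-zero $\xi,\zeta\in T_xM$, where
$d_\xi\cA$ is the differential of $\cA|_{T_xM}$ at $\xi$. So for $\zeta\neq0$
the continuous function $s\mapsto\g{\cA(\xi+s\zeta)}{\zeta}$ has positive
derivative at all points but at most one. This gives (H2), as observed in
\cite[Section 2]{MV}. The further assumptions of \cite{AAR}, that $T>0$ and
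that $\varphi(t)\leq Ct^\delta$ near $0$, will not be used.

For $U\subset M$ open, $u\in\cC^1(U)$ and $\psi\in\cC^1_0(U)$, set
\[
Lu[\psi]=-\int_U\big(\g{\cA(\nabla u)}{\nabla\psi}+\g{X}{\nabla u}\psi\big).
\]
We say that $qLu\geq c$ \emph{weakly} on $U$ if $Lu[\psi]\geq c\int_U\psi/q$
for all non-negative $\psi\in\cC^\infty_0(U)$. By approximation the inequality
then holds for all non-negative $\psi\in\cC^1_0(U)$. The meaning of $qLu\leq c$
is analogous. Finally, $\inf_UqLu\leq0$ \emph{weakly} means that there is no
$c>0$ with $qLu\geq c$ weakly on $U$. This is the notion used in \cite{MV} and
in the proofs of \cite{AAR}.

The Khas'minski\u{\i} conditions of \cite{AAR} are as follows.

\begin{defi}\label{SK}
Condition (q-SK) holds if $M$ is the union of relatively compact open sets
$\Sigma_j$, $j\geq1$, with $\overline\Sigma_j\subset\Sigma_{j+1}$, such that
for all $i<j$ and $\ep>0$ some
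$\gamma\in\cC^0(M\setminus\Sigma_i)\cap\cC^1(M\setminus\overline\Sigma_i)$
satisfies
\begin{itemize}
\item[i)] $\gamma=0$ on $\partial\Sigma_i$,
\item[ii)] $\gamma>0$ on $M\setminus\overline\Sigma_i$,
\item[iii)] $\gamma\leq\ep$ on $\Sigma_j\setminus\Sigma_i$,
\item[iv)] $\gamma(x)\to+\infty$ as $x\to\infty$,
\item[v)] $qL\gamma\leq\ep$ weakly on $M\setminus\overline\Sigma_i$.
\end{itemize}
Condition (q-SK$\nabla$) holds if $\gamma$ can be chosen so that also
\begin{itemize}
\item[vi)] $|\nabla\gamma|<\ep$ on $M\setminus\overline\Sigma_i$.
\end{itemize}
\end{defi}

\begin{thmAn}
Assume {\rm(H1)}, {\rm(H2)}, {\rm(Q)} and {\rm(q-SK)}. Let $u\in\cC^1(M)$ with
$u^*<+\infty$, and let $\eta>0$. Then
\[
\inf_{A_\eta}qLu\leq0\ \text{ weakly},\qquad
\text{where } A_\eta=\{u>u^*-\eta\}.
\]
\end{thmAn}

\begin{thmBn}
If moreover {\rm(q-SK$\nabla$)} holds, then the set
$B_\eta=A_\eta\cap\{|\nabla u|<\eta\}$ is non-empty and
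\[
\inf_{B_\eta}qLu\leq0\ \text{ weakly}.
\]
\end{thmBn}

We first prove the substitute for the second derivative test. Its test function
is the usual one in proofs of weak comparison principles, as in
\cite{PuRS,MV}. Comparing near a touching point is familiar from the proof that
weak solutions are viscosity solutions \cite{JLM}.

\begin{lem}\label{test}
Let $U\subset M$ be open and let $u,v\in\cC^1(U)$, with $qLv\leq\ep$ weakly on
$U$. Suppose that the set $Z$ where $u-v$ attains its supremum over $U$ is
non-empty and compact. If $qLu\geq c$ weakly on an open neighborhood of $Z$,
then $c\leq\ep$.
\end{lem}

\begin{proof}
Put $w=u-v$ and fix $\tau>0$. Since $\nabla w=0$ on $Z$, there is an open set
$W\supset Z$, with compact closure in $U$, on which $q|\g{X}{\nabla w}|\leq\tau$
and $qLu\geq c$ weakly. The compact set $\partial W$ misses $Z$, so we can
choose $t<\max w$ with $w<t$ on $\partial W$. Then $\psi=(w-t)_+^2$, restricted
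to $W$, is a non-zero element of $\cC^1_0(W)$. By (H2),
\begin{align*}
(c-\ep)\int_W\frac\psi q&\leq Lu[\psi]-Lv[\psi]\\
&=-2\int_W(w-t)_+\g{\cA(\nabla u)-\cA(\nabla v)}{\nabla u-\nabla v}
-\int_W\g{X}{\nabla w}\psi\\
&\leq\tau\int_W\frac\psi q .
\end{align*}
As $0<\int_W\psi/q<+\infty$, we get $c-\ep\leq\tau$ for every $\tau>0$.
\end{proof}

\begin{proof}[Proof of Theorems A$''$ and B$''$]
For every small $\ep\in(0,\eta)$ we shall find $U$ and $v\in\cC^1(U)$ such that
$qLv\leq\ep$ weakly on $U$ and the maximum set $Z$ of $u-v$ is a non-empty
compact subset of $A_\eta$. Under (q-SK$\nabla$) we shall also have
$|\nabla u|=|\nabla v|<\ep$ on $Z$, so that $Z\subset B_\eta$. This suffices: if
$qLu\geq c$ weakly on the open set $A_\eta$, respectively $B_\eta$, then Lemma
\ref{test} gives $c\leq\ep$ for all small $\ep$, and so $c\leq0$.

\smallskip
\emph{Case 1: $u^*$ is not attained.}
Choose $\mu<u^*$ larger than both $u^*-\eta$ and
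$\max_{\overline\Sigma_1}u$. Pick $y$ with $u(y)>\mu$, and $j>1$ with
$y\in\Sigma_j$. For $\ep<u(y)-\mu$, let $v$ be the function $\gamma$ of
Definition \ref{SK} for $\Sigma_1$, $\Sigma_j$ and $\ep$, and let
$U=M\setminus\overline\Sigma_1$. The closed set
\[
\{x\in M\setminus\Sigma_1:\ u(x)-v(x)\geq\mu\}
\]
contains $y$ by iii) and is compact by iv). Since $v\geq0$, we have $u\geq\mu$
on this set, so it lies in $U\cap A_\eta$. Therefore $Z$ is a non-empty compact
subset of $A_\eta$. The required bounds on $v$ are v) and vi).

\smallskip
\emph{Case 2: $u(o)=u^*$ for some $o\in M$.}
Let $r$ be the distance from $o$. Let $U=\{r<\rho\}$ be a relatively compact
ball, so small that $r^2$ is smooth near $\overline U$. For small $\delta>0$,
(H1) allows us to define
\[
v=\int_0^r\varphi^{-1}(\delta s)\,ds\qquad\text{on } U.
\]
Then $v\in\cC^1(U)$, with $\nabla v(o)=0$ and
$\nabla v=\varphi^{-1}(\delta r)\nabla r$ away from $o$. Hence
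\[
\cA(\nabla v)=\frac\delta2\,T\nabla(r^2),
\]
which is a $\cC^1$ vector field. It follows that $Lv$ is a continuous function
with $|Lv|\leq C\big(\delta+\varphi^{-1}(\delta\rho)\big)$, where $C$ does not
depend on $\delta$. Since $q$ is bounded on $U$, we have $qLv\leq\ep$ once
$\delta$ is small. Finally, $v>0=v(o)$ on $U\setminus\{o\}$, so $Z=\{o\}$, and
this point lies in $B_\eta$.
\end{proof}

The function in Case 2 is the standard radial solution of the Euclidean equation
$\dv\big(\varphi(|\nabla v|)\nabla v/|\nabla v|\big)=\text{constant}$. Functions
of this form appear in \cite[Section 6]{AAR} as barriers at infinity. Used
locally, it takes the place of the strong maximum principle.

\begin{rmk}
Since $T$ may degenerate, Theorems A$''$ and B$''$ as stated here contain
Theorems A and B. For $\varphi(t)=t$, condition (H2) just says $T\geq0$. Given
\eqref{Gam}, normalize $\gamma\geq0$ and replace $q$ by a positive continuous
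function $\hat q\geq q$ with $\hat q\leq q+\theta$, where $\theta>0$ is
continuous and $\theta|L\gamma|\leq1$. Then $\hat qL\gamma$ is bounded above on
$M$. The proof used only $\gamma\geq0$ and iii)--vi) of Definition \ref{SK}, and
for any exhaustion these are provided by small multiples of $\gamma$, with vi)
holding when $|\nabla\gamma|$ is bounded. For $u\in\cC^2(M)$ the weak conclusion
is equivalent to the pointwise one, and $\hat qLu<1/k$ implies $qLu<1/k$.
\end{rmk}

\begin{rmk}
In applications $\gamma$ is often a distance function, a case treated in
\cite[Remark 3.1]{AAR} by Calabi's trick and the comparison principle. Neither
is needed. Let $L$ be as in \eqref{L}, with $X$ of class $\cC^1$ and $q>0$ off a
compact set. Then Theorems A and B remain true for locally Lipschitz $\gamma$,
if \eqref{Gam} ii) is read weakly and the gradient bound almost everywhere.

To see this, note first that Lemma \ref{test} holds for locally Lipschitz $v$.
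In its proof we drop the smallness requirement on $\g{X}{\nabla w}$. The
function $\psi$ is Lipschitz with compact support, hence still admissible, and
\[
-\int_W\g{X}{\nabla w}\psi=\frac13\int_W(w-t)_+^3\dv X
\leq C(\max w-t)\int_W\frac\psi q ,
\]
with $C=\frac13\sup_Wq|\dv X|$. We then let $t\to\max w$.

Now, if $u^*$ is attained, a maximum point serves as $x_k$ for all $k$.
Otherwise let $K$ be a compact set outside which $q>0$ and the bounds on
$\gamma$ hold. Choose $\mu<u^*$ larger than both $u^*-1/k$ and $\max_Ku$. As in
Section \ref{linear}, for small $\ep$ the maximum set $Z$ of $u-\ep\gamma$ is a
non-empty compact subset of $\{u>\mu\}\subset M\setminus K$. The lemma, applied
on $M\setminus K$ with $v=\ep\gamma$, rules out that $qLu>2\ep B$ throughout
$Z$. So $q(x)Lu(x)\leq2\ep B$ for some $x\in Z$. In the setting of Theorem B,
$\gamma$ is $A$-Lipschitz near $x$, and maximality gives
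$|\nabla u(x)|\leq\ep A$. For small $\ep$ we can thus take $x_k=x$.
\end{rmk}

\end{document}
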